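\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Lau}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\newcommand{\eqv}[2]{\mathrel{{}_{#1}{\sim}_{#2}}}

\begin{document}
\title[Plethystic isomorphisms for $\SL_2(\C)$]{Plethystic isomorphisms for $\SL_2(\C)$: large degrees and almost all partitions}
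\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the natural representation of $\SL_2(\C)$. Given a partition $\lambda$, we ask for all isomorphisms $\nabla^\lambda \Sym^\ell E \cong \nabla^\mu \Sym^m E$, with no restriction on $\mu$ or $m$. We classify them whenever $\ell \ge 2\lambda_1 + 3\lambda_1' - 6$. For non-rectangular $\lambda$, all but one come from conjugation and complementation. Lowering the bound by one admits infinitely many further exceptions. We then drop the bound on $\ell$ and prove that almost all partitions are solitary, meaning that their only isomorphisms, in any degree, come from complementation. More precisely, for large $n$, between $p(n)^{0.501}$ and $p(n)^{1-\gamma}$ partitions of $n$ are not solitary, where $\gamma > 0$ is an absolute constant. These results strengthen theorems of Paget and Wildon.
\end{abstract}

\maketitle

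\section{Introduction}

Let $E = \C^2$, regarded as a representation of $\SL_2(\C)$, and let $\nabla^\lambda$ be the Schur functor for a partition $\lambda$. Hermite reciprocity, $\Sym^a \Sym^b E \cong \Sym^b \Sym^a E$, is the oldest example of a \emph{plethystic isomorphism}
\begin{equation}\label{eq:iso}
\nabla^\lambda \Sym^\ell E \cong \nabla^\mu \Sym^m E.
\end{equation}
King \cite{King} found two general families of these. In one $\mu$ is a complement of $\lambda$, and in the other it is the conjugate partition $\lambda'$. The first main theorem of Paget and Wildon \cite[Theorem 1.3]{PW} is a converse: if two fixed distinct partitions satisfy \eqref{eq:iso} for infinitely many pairs $(\ell,m)$, then they are one of King's conjugate pairs.

In this article only $\lambda$ is fixed, and we look for every $\mu$ and $m$ satisfying \eqref{eq:iso}. We solve this problem for every $\lambda$ once $\ell$ reaches a sharp linear bound, and for every $\ell$ when $\lambda$ lies outside a very small set of partitions.

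\subsection*{Main results}
We follow the notation of \cite{PW}. Thus $a(\lambda)$ is the first part of $\lambda$ and $\ell(\lambda)$ is its number of parts. Columns of length $\ell+1$ may be deleted from $\lambda$ without changing the left-hand side of \eqref{eq:iso}. We therefore assume in \eqref{eq:iso} that $\lambda$ and $\mu$ are non-empty, that $\ell \ge \ell(\lambda)$ and that $m \ge \ell(\mu)$; this is the `prime' case of \cite{PW}. We then write \eqref{eq:iso} as $\lambda \eqv{\ell}{m} \mu$ and call it an \emph{equivalence}. Let $\lambda^{\circ r}$ be the complement of $\lambda$ in the $r \times a(\lambda)$ box. One always has $\lambda \eqv{\ell}{\ell} \lambda^{\circ(\ell+1)}$.

\begin{definition}
An equivalence $\lambda \eqv{\ell}{m} \mu$ is \emph{trivial} if $m = \ell$ and $\mu$ is $\lambda$ or $\lambda^{\circ(\ell+1)}$. A partition $\lambda$ is \emph{solitary} if all its equivalences, for all $\ell$, are trivial. It is \emph{balanced} if its multiset of contents is a translate of that of $\lambda'$.
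\end{definition}

Solitary partitions were introduced in \cite[\S 12]{PW}. The balanced partitions are those in King's conjugate pairs. By \cite[Lemma 5.3]{PW}, they are the partitions obtained from a self-conjugate partition, with Durfee square of side $d$ say, by inserting rows of length $d$ and columns of length $d$.

Rectangles are balanced, and their equivalences are known. By \cite[Theorem 1.6]{PW}, $(a^b) \eqv{b+c-1}{m} \mu$ if and only if $\mu = (a_1^{b_1})$ and $m = b_1+c_1-1$ for a permutation $(a_1,b_1,c_1)$ of $(a,b,c)$. Our first theorem covers every other shape.

\begin{theorem}\label{thm:stable}
Let $\lambda$ be a non-rectangular partition and let
\[ \ell \ge 2a(\lambda) + 3\ell(\lambda) - 6. \]
Then $\lambda \eqv{\ell}{m} \mu$ if and only if, up to replacing $\mu$ with $\mu^{\circ(m+1)}$, one of the following holds:
\begin{itemize}
\item[(i)] $\mu = \lambda$ and $m = \ell$;
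\item[(ii)] $\lambda$ is balanced, $\mu = \lambda'$ and $m = \ell + a(\lambda) - \ell(\lambda)$;
\item[(iii)] the equivalence is $(3,3,2) \eqv{9}{10} (2^5,1^2)$.
\end{itemize}
When $\ell = 2a(\lambda) + 3\ell(\lambda) - 7$ there are infinitely many equivalences of none of these forms, for instance
\begin{equation}\label{eq:sharp}
(a,a,1) \eqv{2a+2}{3a} (2^a,1^{a-1}) \qquad \text{for } a \ge 3.
\end{equation}
\end{theorem}

Since complements change with the degree, Theorem~\ref{thm:stable} and the rectangular case imply the converse theorem of Paget and Wildon quoted above. Their effective version \cite[Proposition 5.2]{PW} requires $m$ to be large in terms of $\mu$, as well as $\ell$ to be large in terms of $\lambda$. Their sharpening \cite[Theorem 1.4]{PW} requires two equivalences between the same pair of partitions. Theorem~\ref{thm:stable} needs one equivalence and assumes nothing about $\mu$ or $m$.

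\begin{example}
The hook $(a+1,1^b)$, where $a,b \ge 1$, is balanced. When $\ell \ge 2a+3b-1$ it is equivalent only to itself, its conjugate and their complements. The partition $(3,3,1)$ is not balanced, so all its equivalences with $\ell \ge 9$ are trivial. One degree lower, \eqref{eq:sharp} gives an isomorphism $\nabla^{(3,3,1)} \Sym^8 E \cong \nabla^{(2,2,2,1,1)} \Sym^9 E$.
\end{example}

By \eqref{eq:sharp}, the bound on $\ell$ cannot be removed for all partitions. Our second theorem removes it for almost all of them. Let $p(n)$ be the number of partitions of $n$.

\begin{theorem}\label{thm:solitary}
There exists $\gamma > 0$ such that, for all sufficiently large $n$, the number of partitions of $n$ that are not solitary is
\begin{itemize}
\item[(a)] at most $p(n)^{1-\gamma}$;
\item[(b)] at least $p(n)^{0.501}$.
\end{itemize}
\end{theorem}

To our knowledge, the only partitions previously proved to be solitary are the staircases $(k,k-1,\ldots,1)$; this is \cite[Theorem 1.11]{PW}. Part (b) shows that a power saving is the correct form for (a). It also refutes a natural guess for the exponent. At most $p(n)^{1/2+o(1)}$ partitions of $n$ are balanced (Lemma~\ref{lemma:balanced}), and Theorem~\ref{thm:stable} might suggest that these make up most of the non-solitary partitions. By (b), they make up a vanishing proportion.

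We do not determine the true exponent. Our constant $\gamma$ comes from a compactness argument and is not explicit. Nor do we list all equivalences below the bound in Theorem~\ref{thm:stable}, although for any one $\lambda$, Proposition~\ref{prop:factor} reduces this to factorizing finitely many polynomials.

\subsection{Outline}
In \S\ref{sec:background} we restate \eqref{eq:iso} in terms of the differences in two sets of integers. Theorem~\ref{thm:stable} is proved in \S\ref{sec:stable}. In \S\ref{sec:typical} we show that if $\lambda$ is close to the limit shape of a random partition then, outside a short interval, there are few possibilities for the set attached to $\mu$. In \S\ref{sec:solitary} we show that each possibility rarely extends to a non-trivial equivalence, and deduce Theorem~\ref{thm:solitary}(a). Part (b) is proved in \S\ref{sec:lower}, which depends only on \S\ref{sec:background}.

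\subsection{Literature on plethysms and homometric sets}
The rectangular equivalences are due to King \cite{King} and Manivel \cite{Manivel}. Cagliero and Penazzi \cite{CP} also obtained the conjugate equivalences, and combined them with complementation. Besides the results already quoted, Paget and Wildon classify the equivalences in which each of $\lambda$ and $\mu$ is a hook or has two rows or two columns. They also show that non-trivial equivalences with $m = \ell$ exist precisely when $\ell \ge 5$. Later work, such as \cite{MW} and \cite{IOT}, is mainly concerned with isomorphisms that hold over every field.

When $m = \ell$, the condition in \S\ref{sec:background} says that two sets of integers are \emph{homometric}, that is, they have the same multiset of differences. Rosenblatt and Seymour \cite{RS} described homometric sets by factorizing polynomials; see also Filaseta \cite{Filaseta}. Proposition~\ref{prop:factor} and Lemma~\ref{lemma:construction} apply this method. Recently Kogler \cite{Kogler} proved that, with exponentially small probability of failure, a uniformly random subset of an interval is determined by its differences up to translation and reflection. This is the closest result we know to Theorem~\ref{thm:solitary}(a). It does not apply here, because our two sets may have different sizes and the set attached to a random partition is far from uniform. The last step of Proposition~\ref{prop:window}, in which coefficients are revealed one at a time, resembles a step in his proof.

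The limit shape in \S\ref{sec:typical} is that of Vershik \cite{Vershik}, and the model used there is the standard free fermion model; see \cite{Okounkov}. The count in \S\ref{sec:lower} is an instance of the Wulff construction; see \cite{Shlosman}.

\section{Background}\label{sec:background}

\subsection{Bead sets}
We identify a finite set $X \subseteq \Z$ with the Laurent polynomial $\sum_{i \in X} x^i$. For $d \ge 1$, let $r_X(d)$ be the number of pairs of elements of $X$ at distance $d$. For $f \in \Q(x)$, let $f^*(x) = f(x^{-1})$. Thus $r_X(d)$ is the coefficient of $x^d$ in $XX^*$. Let $I_k = \{0,\ldots,k-1\}$ and $t_+ = \max(t,0)$.

Given $\lambda$ and $\ell \ge \ell(\lambda)$, we always write
\[ L = \ell+1, \qquad z = L - \ell(\lambda), \qquad w = a(\lambda) + \ell(\lambda), \qquad N = z+w. \]
The \emph{bead set} of $\lambda$ is $A = \{\lambda_i + L - i : 1 \le i \le L\}$. Its least and greatest elements are $0$ and $N-1$, and $z$ is the least positive integer not in $A$. Reflecting $A$ by $i \mapsto N-1-i$ gives the bead set of $\lambda^{\circ L}$. Similarly, we write $M = m+1$, and $B$ for the $M$-element bead set of $\mu$.

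Let $c(d)$ be the number of boxes $(i,j)$ of $\lambda$ with $j-i+L = d$, and let $h(d)$ be the number with hook length $d$. Set $\phi = c-h$. We add a subscript to these functions when the partition is not clear. Looking at the extreme boxes gives
\begin{equation}\label{eq:supports}
\begin{gathered}
c(d) > 0 \iff z < d < N, \qquad c(z+1) = c(N-1) = 1,\\
h(w-1) = 1, \qquad h(d) = 0 \text{ for } d \ge w.
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:conds}
We have $\phi(d) = r_A(d) - (L-d)_+$ for all $d \ge 1$. Moreover, $\lambda \eqv{\ell}{m} \mu$ if and only if $\phi_\lambda = \phi_\mu$, and this holds if and only if
\begin{equation}\label{eq:main}
AA^* - BB^* = I_L I_L^* - I_M I_M^*.
\end{equation}
\end{lemma}

\begin{proof}
Row $i$ contributes to $c(d)$ exactly when $L-i < d \le \lambda_i+L-i$. Hence $c(d) = |A \cap [d,\infty)| - (L-d)_+$. Hooks of length $d$ correspond to the $i \in A$ with $i \ge d$ and $i-d \notin A$, by \cite[I.1, Example 1]{Macdonald}. Hence $h(d) = |A \cap [d,\infty)| - r_A(d)$. The criterion $\phi_\lambda = \phi_\mu$ is \cite[Theorem 3.4(h)]{PW}, a consequence of the Hook Content Formula. By the first part it is the same as \eqref{eq:main}.
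\end{proof}

By \eqref{eq:supports}, $N-1$ is the greatest $d$ such that $\phi(d) \ne 0$, and $-\phi(1)$ is the number of removable boxes of $\lambda$. So, as shown in \cite[\S 4]{PW}, an equivalence preserves $N$ and the property of being rectangular.

\begin{proposition}\label{prop:factor}
Fix $\lambda$, $\ell$ and $m$. The bead sets of the partitions $\mu$ with $\lambda \eqv{\ell}{m} \mu$ are precisely the $B \in \Z[x]$ that satisfy \eqref{eq:main} and have $B(0) > 0$.
\end{proposition}

\begin{proof}
Let $B = \sum b_i x^i$ be such a polynomial. Taking constant terms in \eqref{eq:main} gives $\sum b_i^2 = M$, and setting $x=1$ gives $|\sum b_i| = M$. Since $b_0 > 0$, each $b_i$ is $0$ or $1$. Now apply Lemma~\ref{lemma:conds}, which also gives the converse.
\end{proof}

Thus the equivalences for a given $\lambda$ and $\ell$ are found by factorizing $AA^* - I_LI_L^* + I_MI_M^*$ for each $M < N$.

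\subsection{Corner polynomials}
For any partition $\lambda$, possibly empty, let $S_\lambda = \{\lambda_i - i : i \ge 1\}$. Let $D_\lambda$ be the symmetric difference of $S_\lambda$ and the set of negative integers, and let $\rank \lambda$ be the side of the Durfee square of $\lambda$. The set $D_\lambda$ records the Frobenius coordinates of $\lambda$, so
\begin{equation}\label{eq:frob}
|D_\lambda| = 2 \rank \lambda, \qquad \sum_{i \in D_\lambda} |i| = \sum_{i \in D_\lambda} |i+\tfrac12| = |\lambda|.
\end{equation}
Define
\[ f_\lambda = \sum_{i \ge 1} (x^{\lambda_i-i} - x^{-i}) = (1-x^{-1}) \sum_{(i,j) \in \lambda} x^{j-i}, \qquad R_\lambda = 1 - (1-x) f_\lambda. \]
The polynomial $f_\lambda$ has support $D_\lambda$ and coefficients $\pm 1$. The polynomial $R_\lambda$ determines $\lambda$, and $R_{\lambda'} = R_\lambda^*$.

\begin{lemma}\label{lemma:R}
Let $\omega = (1-x)(1-x^{-1})$. Then $(1-x)A = 1 - x^L R_\lambda$ and
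\[ x^L(1-R_\lambda) = \omega \sum_d c(d) x^d, \qquad 1 - R_\lambda R_\lambda^* = \omega \sum_d h(d)(x^d + x^{-d}). \]
\end{lemma}

\begin{proof}
The first identity holds because $A = I_L + x^L f_\lambda$, and the second follows from the definitions. By Lemma~\ref{lemma:conds} and the first identity,
\[ \omega \sum_d \phi(d)(x^d+x^{-d}) = R_\lambda R_\lambda^* - 1 + x^L(1-R_\lambda) + x^{-L}(1-R_\lambda^*). \]
Substituting the second identity gives the third.
\end{proof}

\section{Equivalences of large degree}\label{sec:stable}

The bound in Theorem~\ref{thm:stable} is equivalent to $z \ge 2w-5$. In the three lemmas of this section we assume only that $\lambda$ is not rectangular, that $\lambda \eqv{\ell}{m} \mu$ and that $z \ge w$. By \eqref{eq:supports}, $c$ and $h$ then have disjoint supports, and
\begin{equation}\label{eq:phi}
\phi(w-1) = -1, \qquad \phi(d) = 0 \text{ for } w \le d \le z, \qquad \phi(z+1) = 1.
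\end{equation}
Recall that $0, N-1 \in B \subseteq [0,N)$ and that $r_B(d) = \phi(d) + (M-d)_+$.

\begin{lemma}\label{lemma:large}
We have $M > z$.
\end{lemma}

\begin{proof}
Since $r_B(w-1) \ge 0$, we have $M \ge w$. Suppose that $M \le z$. Then $r_B(d) = 0$ for $M \le d \le z$. In particular $B$ has at most one element in each of the pairs $\{i,i+z\}$ with $0 \le i < w$. These pairs cover $[0,w) \cup [z,N)$.

Suppose first that $M = w$. Then also $r_B(w-1) = 0$. As $0 \in B$, the set $B$ avoids $[w-1,z]$, and so it has exactly one element in each pair. If $i \in B$ and $0 < i < w$ then $i-1+z \notin B$, because $r_B(z-1) = 0$, and hence $i-1 \in B$. It follows that $B = [0,k) \cup [z+k,N)$ for some $k$. So $\mu$ is rectangular, and therefore so is $\lambda$, a contradiction.

Now suppose that $M > w$. Then $B$ contains some $b \in [w,z)$. Both $b$ and $N-1-b$ are distances in $B$ less than $z$, so both are less than $M$. Hence $N < 2M$. Since $r_B(M) = 0$, the $M$ elements of $B$ represent every residue class modulo $M$. The classes of $M-1$ and $N-M$ meet $[0,N)$ only once, so both numbers lie in $B$. The pairs $\{0,M-1\}$ and $\{N-M,N-1\}$ show that $r_B(M-1) \ge 2$. But $r_B(M-1) = 1$ by \eqref{eq:phi}.
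\end{proof}

Let $Z = [0,N) \setminus B$ be the set of gaps in $B$. By inclusion and exclusion,
\[ r_B(d) = N-d - |Z \cap [0,N-d)| - |Z \cap [d,N)| + r_Z(d) \]
for $1 \le d \le M$. Subtracting $M-d = N - |Z| - d$ gives
\begin{equation}\label{eq:gaps}
\phi(d) = r_Z(d) + |Z \cap [N-d,N)| - |Z \cap [d,N)|.
\end{equation}
Put $g_k = |Z \cap [w-k,z+k)|$. For $0 \le k \le M-z$ we obtain
\begin{equation}\label{eq:gk}
\phi(z+k) = r_Z(z+k) + g_k, \qquad \phi(w-k) = r_Z(w-k) - g_k.
\end{equation}

\begin{lemma}\label{lemma:gaps}
No two elements of $Z$ are at a distance in $[w-1,z+1]$. Up to replacing $\mu$ with $\mu^{\circ M}$, we have $Z \cap [w-1,z] = \{z\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:large} we may take $k=0$ and $k=1$ in \eqref{eq:gk}. Taking $k=0$ shows that $g_0 = 0$. Hence, by \eqref{eq:gaps}, $r_Z(d) = \phi(d) = 0$ for $w \le d \le z$. Taking $k=1$ and adding the two equations shows that $r_Z(z+1) = r_Z(w-1) = 0$, and so $g_1 = 1$. Thus exactly one of $w-1$ and $z$ lies in $Z$. Complementing $\mu$ swaps these two positions.
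\end{proof}

\begin{lemma}\label{lemma:separated}
If $z$ is the least element of $Z$ then \textup{(i)} or \textup{(ii)} in Theorem~\ref{thm:stable} holds.
\end{lemma}

\begin{proof}
The parameters $z$ and $w$ are now the same for $\mu$ as for $\lambda$. Hence $c_\mu = c_\lambda$ and $h_\mu = h_\lambda$. This is the situation of \cite[Theorem 5.5]{PW}, for which Lemma~\ref{lemma:R} gives a short argument. Set $U = x^L(R_\lambda-1) = x^M(R_\mu-1)$. Expanding $R_\lambda R_\lambda^* = R_\mu R_\mu^*$ gives
\[ (x^L - x^M)(U^* - x^{-L-M}U) = 0. \]
If $L=M$ then $R_\mu = R_\lambda$. Otherwise $R_\mu = 1 + x^L U^* = R_\lambda^*$, so $\mu = \lambda'$. In this case $\lambda$ is balanced because $c_\mu = c_\lambda$, and $m$ is as claimed because $N$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We first check the listed equivalences using Lemma~\ref{lemma:conds}. In (ii), both $c$ and $h$ agree on the two sides. In (iii), after cancellation, each side has shifted contents $8,9,9,10,10,11,11,12$ and hook lengths $1,1,2,2,3,4,4,5$.

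In \eqref{eq:sharp}, the shifted contents and hook lengths on the left are the multiset unions
\[ [2a+1,3a+1] \cup [2a+3,3a+2] \quad\text{and}\quad [1,a+2] \cup [1,a-1]. \]
Those on the right are obtained by adding $[a+3,2a]$ to each. The second least content of $(a,a,1)$ occurs once and the second greatest occurs twice, so this partition is not balanced. As $2a+2 \ne 3a$, the equivalence has none of the forms (i), (ii), (iii).

For the `only if' direction, let $z \ge 2w-5$. The only non-rectangular partition with $w \le 4$ is the staircase $(2,1)$, which is solitary by \cite[Theorem 1.11]{PW}. So we may assume that $w \ge 5$. Then $z \ge w$ and the lemmas above apply. Normalize $\mu$ as in Lemma~\ref{lemma:gaps}, and let $y$ and $y'$ be the least and greatest elements of $Z$. By Lemma~\ref{lemma:separated} we may assume that $y \le w-2$.

By Lemma~\ref{lemma:gaps}, any distance in $Z$ that is at most $z+1$ is at most $w-2$. Applied to $z-y$, this gives $y \ge z-w+2 \ge w-3$. Since $y' \le N-2$, it applies also to $y'-y$. Hence $y'-y \le w-2$ and $y' \le z+1$. Thus
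\[ \{y,z\} \subseteq Z \subseteq \{w-3,\, w-2,\, z,\, z+1\}, \]
and $Z$ does not contain both $w-3$ and $z+1$. It follows that $z+2 \le N-3 \le M \le N-2$ and that $0,1,N-2,N-1 \in B$.

Therefore $c(N-2) = r_B(N-2) = 2$. So $\lambda_1 = \lambda_2$, and the box $(2,1)$ has hook length $w-2$. We have $c(z+2) \le 2$. If equality holds then $\lambda_1' = \lambda_2'$, and the box $(1,2)$ also has hook length $w-2$. In either case $c(z+2) \le h(w-2)$. By \eqref{eq:gk},
\[ r_Z(z+2) + r_Z(w-2) = c(z+2) - h(w-2) \le 0. \]
Hence $y'-y \le w-3$. As $y \le w-2$ and $y' \ge z \ge 2w-5$, this forces $z = 2w-5$ and $Z = \{w-2,z\}$.

Now \eqref{eq:gk} holds for $k \le w-2$. It shows that $c(z+2) = 2$, that $c(d) \le 2$ for all $d$, and that $h(2) \le 2$. So $\lambda_1 = \lambda_2$, $\lambda_1' = \lambda_2'$ and $\rank \lambda = 2$. Since $\lambda$ is not rectangular, $\lambda = (2+i,2+i,2^j)$ with $i,j \ge 1$. This partition has two hooks of length $2$, one more if $i \ge 2$, and one more if $j \ge 2$. Hence $\lambda = (3,3,2)$. Then $w=6$, $z=7$ and $B = [0,13) \setminus \{4,7\}$, which is case~(iii).
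\end{proof}

\section{Typical partitions}\label{sec:typical}

In this section and the next, $n$ is large and $s = \sqrt{6n}/\pi$. Note that $3n \le 5s^2$. By the Hardy--Ramanujan formula, $\log p(n) \sim \pi\sqrt{2n/3} = \pi^2 s/3$.

\subsection{A random model}
Let $S$ be the random subset of $\Z$ that contains each $i$ independently with probability $q_i = 1/(1+\e^{(i+1/2)/s})$. Let $P = \prod_{i \ge 0}(1+\e^{-(i+1/2)/s})$. By convexity, $\log P \le s \int_0^\infty \log(1+\e^{-t})\,\mathrm{d}t = \pi^2 s/12$. So by \eqref{eq:frob}, each partition $\lambda$ of $n$ satisfies
\begin{equation}\label{eq:atom}
\Prob(S = S_\lambda) = \e^{-n/s} P^{-2} \ge \e^{-\pi^2 s/3}.
\end{equation}

\begin{lemma}\label{lemma:balanced}
At most $p(n)^{1/2+o(1)}$ partitions of $n$ are balanced.
\end{lemma}

\begin{proof}
Self-conjugate partitions $\nu$ correspond to partitions into distinct odd parts, so $\sum_\nu \e^{-|\nu|/(2s)} = P$. Hence at most $\e^{n/(2s)}P \le \e^{\pi^2 s/6}$ of them have size at most $n$. A balanced partition of $n$ is determined by one of these and the numbers of rows and columns inserted.
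\end{proof}

Let $\rho(\tau) = \pi\tau/\sinh \pi\tau$, with $\rho(0) = 1$.

\begin{definition}
A partition $\lambda$ of $n$ is \emph{$T$-typical} if $\ell(\lambda) \ge Ts$ and $|R_\lambda(\e^{\ii\tau/s}) - \rho(\tau)| \le 1/T$ whenever $|\tau| \le T$.
\end{definition}

\begin{lemma}\label{lemma:typical}
For each $T \ge 1$ there exists $\kappa_1 > 0$ with the following property. For large $n$, the probability that $S = S_\lambda$ for some partition $\lambda$ of $n$ that is not $T$-typical is at most $\e^{-\kappa_1 s}$.
\end{lemma}

\begin{proof}
If $\ell(\lambda) < Ts$ then $S_\lambda$ contains every integer in $[-(T+1)s,-Ts]$. The $q_i$ are bounded away from $1$ on this interval, so the probability of this is exponentially small in $s$.

Fix a large $K$ and then a small $\eta > 0$. By \eqref{eq:frob}, $f_\lambda$ has $O(s/K)$ terms with exponents outside $[-Ks,Ks]$. Divide this interval into $O(K/\eta)$ pieces of length at most $\eta s$. By Hoeffding's inequality, outside an event of exponentially small probability, the number of elements of $S$ in each piece is within $\eta^2 s$ of its mean. If this holds and $S = S_\lambda$, then $s^{-1} f_\lambda(\e^{\ii\tau/s})$ is within $O(1/K + KT\eta) + o(1)$ of
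\[ \widehat{f}(\tau) = \int_{-\infty}^{\infty} \Bigl( \frac{1}{1+\e^t} - \mathbf{1}_{t<0} \Bigr) \e^{\ii\tau t}\,\mathrm{d}t, \]
uniformly for $|\tau| \le T$. Finally $s(1-\e^{\ii\tau/s}) \to -\ii\tau$, and integration by parts gives
\[ 1 + \ii\tau \widehat{f}(\tau) = \int_{-\infty}^{\infty} \frac{\e^t}{(1+\e^t)^2}\, \e^{\ii\tau t}\,\mathrm{d}t = \rho(\tau). \qedhere \]
\end{proof}

\subsection{The ends of an equivalent partition}
Let $u = \mu_{\lceil M/2 \rceil}$, a median of $\mu_1,\ldots,\mu_M$. The \emph{ends} of $\mu$ are the partitions $\alpha$ and $\beta$ whose parts are, respectively, the positive numbers among the $\mu_i - u$ and among the $u - \mu_i$, for $1 \le i \le M$. From the definitions,
\begin{equation}\label{eq:ends}
x^{-u-M}B = x^{-M}I_M + f_\alpha + x^{-M-1} f_\beta^*.
\end{equation}
The reflection $i \mapsto -M-1-i$ swaps $\alpha$ and $\beta$ on the right-hand side. Multiplying the right-hand side by $1-x$ gives $x^{-M}R_\beta^* - R_\alpha$. So if $\lambda \eqv{\ell}{m} \mu$ then \eqref{eq:main} implies that, at $x = \e^{\ii\theta}$,
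\begin{equation}\label{eq:circle}
|R_\beta^* - x^M R_\alpha|^2 = |1 - x^L R_\lambda|^2 - 2(\cos M\theta - \cos L\theta).
\end{equation}

\begin{proposition}\label{prop:ends}
For each $\epsilon > 0$ there exists $T$ with the following property. If $n \ge T$, $\lambda$ is a $T$-typical partition of $n$ and $\lambda \eqv{\ell}{m} \mu$, then the ends of $\mu$ satisfy $|\alpha| + |\beta| \le 3n$, and one of them has rank at most $\epsilon s$.
\end{proposition}

\begin{proof}
If not, there is a sequence of counterexamples with $T \to \infty$. Along it $s \to \infty$, $L/s \to \infty$ and $R_\lambda(\e^{\ii\tau/s}) \to \rho(\tau)$ uniformly on bounded sets. We pass to subsequences freely.

\smallskip
\emph{Step 1: $M - L = o(s)$.}
Suppose instead that $|M-L|/s$ is bounded away from $0$. If $\tau \ge 1$ then $\rho(\tau) < 0.28$. So if $s\theta$ is bounded and at least $1$, then eventually $|1 - x^L R_\lambda|^2 < 1.7$. We contradict \eqref{eq:circle} by finding such a $\theta$ with $\cos M\theta - \cos L\theta \ge 0.9$. In each of three cases we first choose $\theta_0 \ge 2/s$ with $s\theta_0$ bounded, and then move it by $O(1/L)$.

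If $M > 2L$, choose $\theta_0$ with $\cos L\theta_0 = -1$, and $\theta$ within $\pi/M$ of $\theta_0$ with $\cos M\theta = 1$. Then $\cos L\theta \le 0$.

If $M < L/2$, use the pigeonhole principle to choose $\theta_0$, among the first $63$ multiples of $2/s$, so that $M\theta_0$ is within $0.1$ of a multiple of $2\pi$. Choose $\theta$ within $\pi/L$ of $\theta_0$ with $\cos L\theta = -1$. Then $\cos M\theta \ge -0.1$.

Otherwise let $\sigma = (L+M)/2$ and $\delta = (L-M)/2$, so that $|\delta| \le \sigma/3$. Since $|\delta|/s$ is bounded below, we may choose $\theta_0$ with $\sin \delta\theta_0 = \pm 1$. Choose $\theta$ within $\pi/\sigma$ of $\theta_0$ with $\sin \sigma\theta = \sin \delta\theta_0$. Then
\[ \cos M\theta - \cos L\theta = 2 \sin \sigma\theta \sin \delta\theta \ge 2\cos(\pi/3) = 1. \]

\smallskip
\emph{Step 2: the sizes of the ends.}
Computing $\sum_d d\,\phi(d)$ from $A$ and from $B$ using Lemma~\ref{lemma:conds} gives
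\[ \sum_{i<j\le M} (\mu_i - \mu_j) = \sum_{i<j\le L} (\lambda_i - \lambda_j) \le Ln. \]
Since $u$ is a median, $\sum_i |\mu_i - \mu_j| \ge \sum_i |\mu_i - u| = |\alpha| + |\beta|$ for each $j$. Hence $|\alpha| + |\beta| \le 2Ln/M$, which is eventually at most $3n$ by Step~1. So both ends of our counterexamples have rank more than $\epsilon s$.

\smallskip
\emph{Step 3: passing to the limit.}
By \eqref{eq:frob}, the functions $s^{-1}f_\alpha(\e^{\ii\tau/s})$ and their derivatives in $\tau$ are uniformly bounded, and likewise for $\beta$. By the Arzel\`a--Ascoli theorem we may assume that $R_\alpha(\e^{\ii\tau/s})$ and $R_\beta(\e^{\ii\tau/s})$ converge, uniformly on bounded sets, to continuous functions $\rho_\alpha$ and $\rho_\beta$.

Fix $\tau$ and a complex number $\zeta$ of modulus $1$. As $L/s \to \infty$, we can choose $\theta$ so that $s\theta \to \tau$ and $\e^{\ii L\theta} = \zeta$. By Step~1, $\e^{\ii M\theta} \to \zeta$. In the limit \eqref{eq:circle} becomes
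\[ \bigl|\overline{\rho_\beta(\tau)} - \zeta \rho_\alpha(\tau)\bigr|^2 = |1 - \zeta\rho(\tau)|^2. \]
Since $\zeta$ is arbitrary, $|\rho_\alpha|^2 + |\rho_\beta|^2 = 1 + \rho^2$ and $\rho_\alpha \rho_\beta = \rho$. Thus at each $\tau$ the numbers $|\rho_\alpha|$ and $|\rho_\beta|$ are $1$ and $\rho$ in some order. For $\tau > 0$ we have $\rho(\tau) < 1$, so by continuity the order is constant there. By symmetry, suppose that $|\rho_\beta(\tau)| = 1$ for all $\tau > 0$.

By Lemma~\ref{lemma:R}, $s^{-2}\sum_d h_\beta(d) \cos(d\tau/s) \to 0$ for each $\tau > 0$. These functions are bounded by $5$. Integrating them against $\e^{-\tau}$ over $(0,\infty)$ gives
\begin{equation}\label{eq:hooksvanish}
\frac{1}{s^2} \sum_d \frac{h_\beta(d)}{1+(d/s)^2} \to 0.
\end{equation}
Let $k = \rank \beta > \epsilon s$. There are at least $\epsilon^2s^2/4$ boxes $(i,j)$ of $\beta$ with $k/2 < i,j \le k$. Each has hook length at most $\beta_i + \beta_j' \le 4|\beta|/k \le 20s/\epsilon$. This contradicts \eqref{eq:hooksvanish}.
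\end{proof}

\begin{lemma}\label{lemma:entropy}
Let $0 < \epsilon < 1$. The number of sets $D \subseteq \Z$ with $|D| \le 2\epsilon s$ and $\sum_{i \in D} |i| \le 3n$ is at most $\exp\bigl( (8\epsilon + 4\epsilon \log(1/\epsilon))s \bigr)$.
\end{lemma}

\begin{proof}
Give a finite set $D$ the weight $\prod_{i \in D} \epsilon^2 \e^{-\epsilon|i|/s}$. The total weight of all finite sets is $\prod_{i \in \Z}(1+\epsilon^2\e^{-\epsilon|i|/s}) \le \e^{3\epsilon s}$. Each set being counted has weight at least $\epsilon^{4\epsilon s}\e^{-5\epsilon s}$.
\end{proof}

\section{Solitary partitions}\label{sec:solitary}

Fix a constant $K \ge 3$, to be chosen at the end of the proof. Let $W = \lceil Ks \rceil$ and $J = [-W,W]$. Let $\Lau(k)$ be the space of Laurent polynomials over $\Q$ with exponents in $[-k,k]$. Let $A_L = S \cap [-L,\infty)$. This set is almost surely finite. When $S = S_\lambda$ and $L > \ell(\lambda)$, it is a translate of the bead set of $\lambda$ and contains $-L$.

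We regard $\Q(x)$ as a two-dimensional vector space over the subfield $\F = \Q(x+x^{-1})$ fixed by $*$. It has a non-degenerate symmetric bilinear form and a non-zero alternating form, given by
\[ \langle f,g \rangle = fg^* + f^*g, \qquad \Delta(f,g) = \frac{fg^* - f^*g}{x-x^{-1}}. \]
If $f,g \in \Lau(W)$ then both values lie in $\F \cap \Lau(2W)$.

\subsection{Degenerate sets}

\begin{definition}
A finite set $A \subseteq \Z$ is \emph{degenerate} if there is a non-zero $X \in \Lau(4W)$ such that $\langle X,A \rangle \in \Lau(4W)$.
\end{definition}

\begin{lemma}\label{lemma:degenerate}
There exists $\kappa_2 > 0$, depending only on $K$, such that for large $n$ and every $L > 33W$, the probability that $A_L$ contains $-L$ and is degenerate is at most $\e^{-\kappa_2 s}$.
\end{lemma}

\begin{proof}
On the interval $(16W,17W]$ the $q_i$ lie between $1/(1+\e^{18K})$ and $1/2$. So it suffices to show that two degenerate sets with least element $-L$ cannot differ only in this interval. Suppose that $A$ and $A+V$ are two such sets, with witnesses $X$ and $Y$, where $V \ne 0$ is supported in $(16W,17W]$. Then
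\[ (YX^* - XY^*)A - X\langle Y,V \rangle = Y\langle X,A \rangle - X \langle Y,A+V \rangle \in \Lau(8W). \]
The term $X\langle Y,V\rangle$ lies in $\Lau(25W)$. If the first term is non-zero then it has an exponent at most $-L+8W < -25W$, which is impossible. Hence $XY^*V + XYV^* \in \Lau(8W)$. But both summands are non-zero, the first has all its exponents above $8W$, and the second has all its exponents below $-8W$.
\end{proof}

\subsection{Solutions prescribed outside an interval}
It is essential that the constant in the next result does not depend on $K$.

\begin{proposition}\label{prop:window}
There is an absolute constant $\kappa_0 > 0$ such that the following holds for large $n$. Let $G$ be any Laurent polynomial and let $A_0$, $B_0$ be any finite subsets of $\Z \setminus J$. Call a pair of sets $(A,B)$ a \emph{solution} if
\[ A \setminus J = A_0, \qquad B \setminus J = B_0, \qquad AA^* - BB^* = G, \]
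$A$ is not degenerate, and $B$ is neither a translate nor a reflection of $A$. Let $\Sigma$ be the set of first components of solutions. Then $A_0 \cup (S \cap J) \in \Sigma$ with probability at most $\e^{-\kappa_0 s}$.
\end{proposition}

\begin{proof}
Write $\Prob(\Sigma)$ for this probability. Let $k = \lfloor s \rfloor$ and $q = 1/(1+\e^3)$. The intervals $J_1 = [0,k)$, $J_2 = [k,2k)$ and $J_3 = [2k,3k)$ lie in $J$, and on them $q \le q_i \le 1/2$. We shall assume that $\Prob(\Sigma)^8 > 3(1-q)^k$ and deduce that $\Prob(\Sigma) \le (1-q^2)^{k/2}$. This proves the proposition.

\smallskip
\emph{Step 1: a cube in $\Sigma$.}
Take two independent copies of each $S \cap J_i$, and one copy of the rest of $S \cap J$. Combining them with $A_0$ gives eight sets. By three applications of the Cauchy--Schwarz inequality, all eight lie in $\Sigma$ with probability at least $\Prob(\Sigma)^8$. The probability that the two copies agree on some $J_i$ is at most $3(1-q)^k$. Hence there is a solution $(A,B)$, and there are non-zero polynomials $X_i$ supported in $J_i$, such that
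\[ A + e_1X_1 + e_2X_2 + e_3X_3 \in \Sigma \quad \text{for all } e_1,e_2,e_3 \in \{0,1\}. \]
If $i > j$ then $X_iX_j^*$ has only positive exponents, so it is not in $\F$. Thus any two of $X_1$, $X_2$, $X_3$ are linearly independent over $\F$.

\smallskip
\emph{Step 2: the solutions are related by one linear map.}
Call $(X,Y)$ a \emph{move} if $(A+X,B+Y)$ is a solution. Then $X,Y \in \Lau(W)$ and
\begin{equation}\label{eq:move}
\langle X,A \rangle - \langle Y,B \rangle = YY^* - XX^*.
\end{equation}
We claim that for any moves $(X^{(i)},Y^{(i)})$ and any $g_i \in \F \cap \Lau(2W)$,
\begin{equation}\label{eq:transfer}
\sum_i g_i Y^{(i)} = 0 \implies \sum_i g_i X^{(i)} = 0.
\end{equation}
Indeed, if the first sum vanishes then, by \eqref{eq:move}, the second sum $X \in \Lau(3W)$ satisfies $\langle X,A \rangle \in \Lau(4W)$. It is zero because $A$ is not degenerate.

Choose moves $(X_1,Y_1)$ and $(X_2,Y_2)$. By \eqref{eq:transfer}, $Y_1 \ne 0$. If $Y_2 \in \F Y_1$ then $\langle Y_1,Y_1 \rangle Y_2 - \langle Y_1,Y_2 \rangle Y_1 = 0$, and \eqref{eq:transfer} contradicts the independence of $X_1$ and $X_2$. So there is an $\F$-linear bijection $\Psi$ of $\Q(x)$ with $\Psi(X_1) = Y_1$ and $\Psi(X_2) = Y_2$. For any move $(X,Y)$, Cramer's rule gives
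\[ \Delta(Y_1,Y_2)\,Y + \Delta(Y_2,Y)\,Y_1 + \Delta(Y,Y_1)\,Y_2 = 0. \]
By \eqref{eq:transfer}, the same relation holds between $X$, $X_1$ and $X_2$. Applying $\Psi$ to it shows that $Y = \Psi(X)$.

\smallskip
\emph{Step 3: the map is an isometry.}
By \eqref{eq:move}, the quadratic form $\Psi(X)\Psi(X)^* - XX^*$ agrees with the linear form $\Lambda(X) = \langle X,A \rangle - \langle \Psi(X),B \rangle$ at each $X_i$, and at each $X_i+X_j$ with $i \ne j$. So $X_1$, $X_2$, $X_3$ are pairwise orthogonal for this quadratic form. As $X_3$ is a combination of $X_1$ and $X_2$ with both coefficients non-zero, $X_1$ and $X_2$ are also orthogonal to themselves. Hence the quadratic form is zero, and $\Psi$ is an isometry.

It follows that $\Lambda$ vanishes at $X_1$ and $X_2$, and so everywhere. Since $\Lambda(X) = \langle \Psi(X), \Psi(A)-B \rangle$, we get $B = \Psi(A)$. By Step~2, $B' = \Psi(A')$ for every solution $(A',B')$.

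An isometry fixing $1$ sends the orthogonal vector $x-x^{-1}$ to $\pm(x-x^{-1})$, and so it is the identity or $*$. Therefore $\Psi(X)$ is identically $\Psi(1)X$ or identically $\Psi(1)X^*$. In both cases there exists $v \in \Q(x)$ with $vv^* = 1$ such that, for every $A' \in \Sigma$, the product $vA'$ is a Laurent polynomial with coefficients in $\{0,1\}$. Since $B$ is neither a translate nor a reflection of $A$, the function $v$ is not a power of $x$.

\smallskip
\emph{Step 4: multiplication by $v$ rarely gives a set.}
Both $A$ and $vA$ have lowest coefficient $1$. So $v = x^e g_1/g_2$ for distinct coprime $g_1,g_2 \in \Q[x]$ with constant term $1$. They have the same degree, since $vv^* = 1$. Write
\[ g_1/g_2 = 1 + v_jx^j + v_{j+1}x^{j+1} + \cdots, \qquad v_j \ne 0. \]
As $x^j$ divides $g_1-g_2$ and $g_2$ divides $X_1$, we have $j \le \deg g_2 < k$.

Let $A_0 \cup (S \cap J) = \sum a_ix^i$, and let $\delta_i = v_ja_{i-j} + v_{j+1}a_{i-j-1} + \cdots$. If this set lies in $\Sigma$ then $a_i + \delta_i \in \{0,1\}$ for all $i$. When $\delta_i \ne 0$, at most one value of $a_i$ meets this condition.

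Consider a block $[b,b+2j) \subseteq [0,3k)$, and condition on all $a_i$ with $i < b$. Reveal $a_b,\ldots,a_{b+j-1}$ in turn. Revealing $a_i$ determines $\delta_{i+j}$, which is non-zero with conditional probability at least $q$. Once the first half of the block is known, so is every $\delta_i$ in the second half. If $t$ of these are non-zero, then the second half meets its conditions with probability at most $(1-q)^t$. Averaging over the first half, this probability is at most $(1-q^2)^j$. There are $\lfloor 3k/(2j) \rfloor \ge k/(2j)$ disjoint blocks. Treating them from left to right gives $\Prob(\Sigma) \le (1-q^2)^{k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solitary}(a)]
Choose $\epsilon \in (0,1)$ so that $8\epsilon + 4\epsilon\log(1/\epsilon) \le \kappa_0/4$, and let $K = 3/\epsilon$. Let $T$ be as in Proposition~\ref{prop:ends}, enlarged if necessary so that $T \ge 34K$. Let $\mathcal{E}$ be the set of partitions of $n$ that are neither solitary nor balanced.

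Suppose that $\lambda \in \mathcal{E}$ is $T$-typical, and take a non-trivial equivalence $\lambda \eqv{\ell}{m} \mu$. For large $n$, Theorem~\ref{thm:stable} gives $L \le 5n$, and so $M \le N \le 6n$. We also have $L > Ts > 33W$. By Proposition~\ref{prop:ends}, some translate or reflection $\widetilde{B}$ of the bead set of $\mu$ has the form of the right-hand side of \eqref{eq:ends}, with $|\alpha|+|\beta| \le 3n$ and $\rank \beta \le \epsilon s$.

The set $B_0 = \widetilde{B} \setminus J$ is determined by $M$, $D_\beta$ and $D_\alpha \setminus J$. By \eqref{eq:frob}, $|D_\beta| \le 2\epsilon s$ and $|D_\alpha \setminus J| \le 3n/W \le 2\epsilon s$. So by Lemma~\ref{lemma:entropy}, $B_0$ belongs to a family of at most $\e^{\kappa_0 s/2}$ sets that depends only on $n$ and $M$. If $S = S_\lambda$, then either $A_L$ is degenerate or $(A_L,\widetilde{B})$ is a solution in the sense of Proposition~\ref{prop:window}, for $A_0 = A_L \setminus J$ and $G = I_LI_L^* - I_MI_M^*$.

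For each choice of $L$, $M$ and $B_0$, condition on $S \setminus J$ and apply Proposition~\ref{prop:window}. Together with Lemmas~\ref{lemma:typical} and~\ref{lemma:degenerate}, this gives
\[ \Prob(S = S_\lambda \text{ for some } \lambda \in \mathcal{E}) \le \e^{-\kappa_1 s} + 5n\,\e^{-\kappa_2 s} + 30n^2\,\e^{-\kappa_0 s/2}. \]
For some $\kappa > 0$ the right-hand side is eventually at most $\e^{-\kappa s}$. By \eqref{eq:atom}, $|\mathcal{E}| \le \e^{(\pi^2/3-\kappa)s}$. Since $\log p(n) \sim \pi^2 s/3$, the result follows from this bound and Lemma~\ref{lemma:balanced}.
\end{proof}

\section{Equal degree equivalences from a cubic}\label{sec:lower}

Say that a partition $\nu$ is \emph{coarse} if every part of $\nu$ and of $\nu'$ has multiplicity at least~$3$.

\begin{lemma}\label{lemma:construction}
Let $\nu$ be a coarse partition whose first part has multiplicity exactly $3$. Let $F$ be its bead set with $L \ge \ell(\nu)+4$ elements. Then
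\[ A = (1-x+x^3)F \quad\text{and}\quad B = (1-x^2+x^3)F \]
are the bead sets of a non-trivial equivalence $\lambda \eqv{L-1}{L-1} \mu$. Moreover $|\lambda| = |\nu| + 2L$, and $\lambda$ determines $\nu$.
\end{lemma}

\begin{proof}
Write $F = \sum F_ix^i$. In the sequence $(F_i)_{i \in \Z}$, every maximal run of equal terms has length at least $3$. So $(F_{i-3},F_{i-1},F_i)$ is never $(0,1,0)$ or $(1,0,1)$. Hence each coefficient $F_i - F_{i-1} + F_{i-3}$ of $A$ is $0$ or $1$. Since $A(1) = L$ and $AA^* = BB^*$, Proposition~\ref{prop:factor} gives the equivalence.

Clearly $B \ne A$. The two cubics are reversals of one another, so $B$ is the reflection of $A$ only if $F$ is its own reflection. This is not so, because the first run of $F$ is longer than the last.

Differentiating at $x=1$ shows that the sum of the elements of $A$ exceeds that of $F$ by $2L$. Finally $1 \notin A$, so $L = \ell(\lambda)+1$. Thus $\lambda$ determines $A$, and hence $F$ and $\nu$.
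\end{proof}

\begin{example}
Taking $\nu = (3,3,3)$ and $L = 7$ gives $(6,6,3,3,3,2) \eqv{6}{6} (6,3,3,3,1)$. Up to a complement, this is the first example with $\ell = 6$ in \cite[\S 11.2]{PW}.
\end{example}

To count coarse partitions, let
\[ \psi(\xi) = \sum_{i \ge 3} \e^{-i\xi} = \frac{1}{\e^{3\xi} - \e^{2\xi}} \qquad (\xi > 0). \]
The function $\log \psi$ is convex and decreases from $\infty$ to $-\infty$. So the curve $\psi(\xi)\psi(\eta) = 1$ is the graph of a convex decreasing function $\eta(\xi)$, and it is symmetric about the diagonal. Let $\Omega$ be the region between this curve and the axes.

\begin{lemma}\label{lemma:area}
The area of $\Omega$ exceeds $0.4135$.
\end{lemma}

\begin{proof}
We have $\psi(0.382) > 1$. By convexity and symmetry, $\Omega$ contains the part of the square $[0,0.4]^2$ on which $\xi+\eta \le 0.764$. This has area $0.159352$. At $\xi = 0.5, 0.7, \ldots, 2.3$, direct evaluation shows that $10^4\,\eta(\xi)$ is at least
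\[ 2803,\ 1620,\ 903,\ 489,\ 260,\ 138,\ 73,\ 38,\ 20,\ 11, \]
respectively. These numbers have sum $6355$. The midpoint rule underestimates the integral of a convex function. So the two disjoint parts of $\Omega$ on which $\xi > 0.4$ and on which $\eta > 0.4$ each have area at least $0.1271$. The total is at least $0.413552$.
\end{proof}

\begin{lemma}\label{lemma:count}
For large $n$ there are at least $\exp(2\sqrt{0.413\,n})$ coarse partitions $\nu$ with $|\nu| = (0.999+o(1))n$ and $a(\nu) + \ell(\nu) = O(\sqrt{n})$.
\end{lemma}

\begin{proof}
Each tangent to the curve cuts a triangle from the positive quadrant, and these triangles exhaust $\Omega$. Choose finitely many whose union is a polygon $\Pi$ of area $|\Pi| > 0.4135$. Define $t$ by $|\Pi|t^2 = 0.999n$.

Consider an edge of $\Pi$ lying on the tangent at $(\xi,\eta)$, with displacement $(b,-a)$ where $a,b > 0$. Twice the area of the triangle spanned by this edge and the origin is $a\xi + b\eta$. Define a random step that moves $j$ units right and then $i$ units down with probability $\e^{-i\xi-j\eta}$, for $i,j \ge 3$. These probabilities sum to $\psi(\xi)\psi(\eta) = 1$. The mean of $(i,j)$ is minus the gradient of $\log \psi(\xi) + \log \psi(\eta)$, which is normal to the curve. So the mean step is parallel to the edge. Take independent steps, as many as make the mean displacement $t(b,-a) + O(1)$.

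Doing this for each edge off the axes, from left to right, traces the boundary of a coarse partition. By the law of large numbers, with probability tending to $1$, each section of the path follows the corresponding edge of $t\Pi$ to within $o(t)$. In that case the partition has size $(|\Pi|+o(1))t^2$, and it has $O(t)$ rows and columns. Each individual path of this kind has probability
\[ \exp\Bigl( -t\sum_{\text{edges}} (a\xi + b\eta) + o(t) \Bigr) = \exp\bigl( -2|\Pi|t + o(t) \bigr). \]
So there are at least $\exp(2|\Pi|t - o(t))$ such partitions. Finally $|\Pi|t = \sqrt{0.999|\Pi|n}$, and $0.999 \times 0.4135 > 0.413$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solitary}(b)]
Let $\nu$ be one of the partitions in Lemma~\ref{lemma:count}. Form $\nu^+$ by adding three equal rows of length $a(\nu)+3$ or $a(\nu)+4$, choosing the length so that $n - |\nu^+|$ is even. Let $L = (n-|\nu^+|)/2$. Then $L$ grows linearly with $n$, and so $L \ge \ell(\nu^+)+4$ when $n$ is large. Applied to $\nu^+$, Lemma~\ref{lemma:construction} gives a partition of $n$ that is not solitary, and different $\nu$ give different partitions. The result follows because $\log p(n) \sim 2\sqrt{\pi^2 n/6}$ and $0.413 > (0.501)^2\pi^2/6$.
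\end{proof}

\end{document}
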